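\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\HAT}{\widehat}
\newcommand{\hd}{\hat d}
\newcommand{\hi}{\hat\iota}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[Lifting Mitra's criterion]{Lifting Mitra's criterion from coned-off spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{Cannon--Thurston map, coned-off space, Mitra's criterion, hyperbolic space}

\begin{abstract}
Let $Y$ be a properly embedded hyperbolic subspace of a hyperbolic space $X$, and let $\HAT Y$, $\HAT X$ be obtained by coning off compatible families of quasiconvex sets. Sardar and Tomar showed that if $\HAT Y\to\HAT X$ satisfies Mitra's criterion, then $Y\to X$ admits a Cannon--Thurston map, which is injective exactly when that of $\HAT Y\to\HAT X$ is. We give a short, self-contained proof. Existence comes from cutting a geodesic of $Y$ into three pieces. The argument needs no local finiteness, and shows that $Y\to X$ itself satisfies Mitra's criterion. We also correct the converse statement that accompanies their theorem.
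\end{abstract}
\maketitle

\section{Introduction}

Coning off a family of uniformly quasiconvex sets in a hyperbolic space, in the sense of Farb \cite{farb}, produces another hyperbolic space; see \cite[Proposition 2.10]{dm} and \cite[Proposition 2.6]{kr}. Sardar and Tomar \cite{st} asked how this operation interacts with Cannon--Thurston (CT) maps.

\begin{qn}\label{question}
Let $X$ be a hyperbolic space, and let $Y\subset X$ be hyperbolic and properly embedded for its induced length metric. Let $\{B_i\}$ be uniformly quasiconvex subsets of $X$. Let $\{A_j\}$ be subsets of $Y$, uniformly quasiconvex in both spaces, each lying in some $B_i$. Cone off these families to get $\HAT X$ and $\HAT Y$. When does a CT map for one of the natural maps $\iota:Y\to X$ and $\hi:\HAT Y\to\HAT X$ yield a CT map for the other?
\end{qn}

A CT map is a continuous extension to the Gromov boundaries. Such maps originate in \cite{ct}, and they can fail to exist even for a hyperbolic subgroup of a hyperbolic group \cite{br}. The usual sufficient condition is Mitra's criterion \cite[Lemma 2.1]{mitra}: if a geodesic of $Y$ is far from a base point, then so is the geodesic of $X$ with the same ends. We prove the following.

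\begin{introthm}[Theorem \ref{main}]\label{thm1}
In the situation of Question \ref{question}, suppose that $\hi$ satisfies Mitra's criterion.

\textup{(1)} The map $\iota$ satisfies Mitra's criterion, and so admits a CT map.

\textup{(2)} The CT map of $\iota$ is injective if and only if the CT map of $\hi$ is injective.
\end{introthm}

This contains the main theorem of Sardar and Tomar \cite[Theorem 3.17]{st}, where $\{B_i\}$ is assumed locally finite and the conclusion in (1) is the existence of the CT map. Their proof uses two results of Dahmani and Mj \cite{dm} to identify $\partial\HAT Y$ with a part of $\partial Y$, and describes the rest of $\partial Y$ by limit sets. It then defines the CT map on the two parts separately, and checks convergence by three cases and a diagonal argument.

The proof of (1) given here takes place entirely among geodesic segments. We cut a geodesic of $Y$ where it first enters and last leaves a large ball of $\HAT Y$. The hypothesis on $\hi$ controls the two outer pieces. The ends of the middle piece are boundedly far apart in $\HAT Y$, and this forces it to stay near a geodesic of $X$. One slim quadrilateral finishes the argument. The geometric input consists of slim triangles and the stability of quasigeodesics. Everything we need about coned-off spaces is proved below.

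The ingredients have precedents. Cutting at a given distance in $\HAT Y$, and using quasiconvexity in both spaces for the part of bounded electric length, both occur in Case 2 of the proof in \cite{st}. There they are applied to sequences approaching the limit set of some $A_j$. Our observation is that, applied at both ends of an arbitrary geodesic, they give Mitra's criterion at once. Lemma \ref{align} is due to Kapovich and Rafi \cite[Corollary 2.4]{kr}. We prove it by adapting the textbook proof of stability \cite[III.H.1.6--1.7]{bh}; a similar logarithmic estimate underlies Bowditch's criterion for hyperbolicity \cite{bowditch}. Lemma \ref{bdry}, which plays no role in (1), is the set-theoretic part of a theorem of Dowdall and Taylor \cite[Theorem 3.2]{dt}.

The other direction of Question \ref{question} is treated in \cite[Theorem 1(2) and Proposition 3.20]{st}. As stated there, both implications of that result fail (Examples \ref{ex1} and \ref{ex2}). The following is a corrected form, in which $\Lambda$ denotes the limit set.

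\begin{introthm}[Proposition \ref{converse}]\label{thm2}
In the situation of Question \ref{question}, suppose that $\{A_j\}$ and $\{B_i\}$ are locally finite and that $\iota$ admits a CT map $\partial\iota$. Then $\hi$ admits a CT map if and only if $(\partial\iota)^{-1}\big(\bigcup_i\Lambda_X(B_i)\big)\subset\bigcup_j\Lambda_Y(A_j)$.
\end{introthm}

\subsection{Outline of the paper}
Section \ref{s2} fixes the standard background. Section \ref{s3} contains the whole proof of Theorem \ref{thm1}; part (1) uses only Lemmas \ref{chain}, \ref{align} and \ref{short} from that section. Section \ref{s4} gives Theorem \ref{thm2} and the examples. References to \cite{st} follow the arXiv version of March 2023.

\section{Preliminaries}\label{s2}

\subsection{Hyperbolic spaces}
All spaces are geodesic, but they need not be proper. We write $[x,y]_Z$, or $[x,y]$, for any geodesic of $Z$ from $x$ to $y$. A space is \emph{$\delta$-hyperbolic} if its geodesic triangles are $\delta$-slim. Its geodesic quadrilaterals are then $2\delta$-slim. A subset $A$ is \emph{$k$-quasiconvex} if each point of each geodesic with ends in $A$ is within $k$ of a point of $A$.

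\begin{theorem}[Stability of quasigeodesics, {\cite[Theorem III.H.1.7]{bh}}]\label{morse}
Given $\delta,\epsilon\ge0$ and $\kappa\ge1$, there is a constant $D$ with the following property. Let $Z$ be $\delta$-hyperbolic, and let $\beta:[a,b]\to Z$ be a map, not necessarily continuous, with
\[
\kappa^{-1}|s-t|-\epsilon\le d(\beta(s),\beta(t))\le\kappa|s-t|+\epsilon\quad\text{for all }s,t.
\]
Then the image of $\beta$ is at Hausdorff distance at most $D$ from any geodesic $[\beta(a),\beta(b)]$.
\end{theorem}

\subsection{Gromov boundary}
Let $Z$ be $\delta$-hyperbolic with base point $o$. We use the sequential boundary $\partial Z$ with its usual topology \cite[III.H.3]{bh}. The Gromov product $(x.y)_o$ differs from $d(o,[x,y])$ by at most $2\delta$, so the definitions can be read as follows.
\begin{itemize}
\item A sequence $\{x_n\}$ \emph{converges to infinity}, that is, to a point of $\partial Z$, if and only if $d(o,[x_m,x_n])\to\infty$ as $m,n\to\infty$.
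\item If $x_n\to\xi\in\partial Z$, then $y_n\to\xi$ if and only if $d(o,[x_n,y_n])\to\infty$.
\end{itemize}
In particular, two sequences converging to infinity have the same limit exactly when the interlaced sequence converges to infinity. The \emph{limit set} $\Lambda_Z(A)\subset\partial Z$ consists of the limits of sequences in $A$.

\subsection{Cannon--Thurston maps}
Let $f:Y\to X$ be a map of hyperbolic spaces, and let $o\in Y$. A \emph{CT map} for $f$ is a continuous map $\partial f:\partial Y\to\partial X$ such that $f(y_n)\to\partial f(\xi)$ whenever $y_n\in Y$ and $y_n\to\xi\in\partial Y$.

We say that $f$ satisfies \emph{Mitra's criterion} if for every $M$ there is $N$ such that
\[
d_Y(o,[y,y']_Y)>N\quad\Longrightarrow\quad d_X\big(f(o),[f(y),f(y')]_X\big)>M
\]
for all $y,y'\in Y$ and all choices of geodesics. This condition does not depend on $o$. The next lemma is standard; compare \cite[Lemma 2.1]{mitra} and \cite[Section 2.4]{st}.

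\begin{lemma}\label{ctlemma}
If $f$ preserves convergence to infinity of sequences, then it admits a CT map. This is the case when $f$ satisfies Mitra's criterion.
\end{lemma}

\begin{proof}
By interlacing, $\partial f(\lim y_n):=\lim f(y_n)$ is well defined. Given $\xi_n\to\xi$ in $\partial Y$, choose $y_n\in Y$ with $(y_n.\xi_n)_o\ge n$ and $(f(y_n).\partial f(\xi_n))_{f(o)}\ge n$. Then $y_n\to\xi$, so $f(y_n)\to\partial f(\xi)$, and hence $\partial f(\xi_n)\to\partial f(\xi)$. The last assertion is immediate from the definitions.
\end{proof}

\section{Coned-off spaces and Mitra's criterion}\label{s3}

\subsection{Geodesics in a coned-off space}
In this subsection and the next, $(Z,d)$ is a $\delta$-hyperbolic space with base point $o$, and $\CC$ is a family of nonempty $k$-quasiconvex subsets. To form the \emph{coned-off space} $\HAT Z$, add one cone point for each member of $\CC$, and join it to every point of that member by an edge of length $1$. Let $\hd$ be the resulting length metric. As in \cite{st}, coned-off spaces are assumed to be geodesic.

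On $Z$ we have $\hd\le d$, with equality whenever $\hd<2$. Each member of $\CC$ has $\hd$-diameter at most $2$, and each point of $\HAT Z$ is within $1$ of $Z$.

\begin{defn}
A \emph{chain} with $n\ge1$ steps is a sequence $z_0,\dots,z_n$ in $Z$ such that, for each $i$, either $d(z_{i-1},z_i)\le1$ or some member of $\CC$ contains both $z_{i-1}$ and $z_i$.
\end{defn}

\begin{lemma}\label{chain}
For $t\ge1$ put $K_{\ref{chain}}(t)=k+1+\delta\lceil\log_2t\rceil$.

\textup{(1)} A geodesic of $\HAT Z$ of length $\ell$ with ends in $Z$ contains a chain that joins its ends in at most $\ell+1$ steps.

\textup{(2)} Let $z_0,\dots,z_n$ be a chain. Every point of $[z_0,z_n]_Z$ is within $d$-distance $K_{\ref{chain}}(n)$ of some $z_i$, or of a point of a member of $\CC$ containing some $z_i$.
\end{lemma}

\begin{proof}
(1) The geodesic consists of $e$ passages through cone points, each of length $2$, and $e+1$ segments in $Z$ of total length $\ell-2e$. Cut these segments into pieces of length at most $1$. This gives at most $e+(\ell-2e)+(e+1)=\ell+1$ steps.

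(2) If $n\ge2$, the slim triangle with vertices $z_0,z_{\lceil n/2\rceil},z_n$ lets us pass to one half of the chain while moving the point by at most $\delta$. After at most $\lceil\log_2n\rceil$ halvings we reach a geodesic $[z_{i-1},z_i]_Z$. This geodesic has length at most $1$, or lies within $k$ of a member of $\CC$ containing $z_i$.
\end{proof}

\begin{lemma}\label{align}
There is a constant $C_{\ref{align}}=C_{\ref{align}}(\delta,k)$ such that, for all $x,y\in Z$, any geodesics $\gamma=[x,y]_Z$ and $c=[x,y]_{\HAT Z}$ are at Hausdorff distance at most $C_{\ref{align}}$ in $\HAT Z$.
\end{lemma}

\begin{proof}
Choose $z\in\gamma$ maximizing $D=\hd(z,c\cap Z)$. Take $u\in\gamma$ between $x$ and $z$ with $\hd(z,u)=2D$, and take $u'\in c\cap Z$ with $\hd(u,u')\le D$. If there is no such $u$, then $\hd(z,x)<2D$ by continuity, and we set $u=u'=x$. Choose $v,v'$ in the same way on the side of $y$.

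Consider $[u,u']_{\HAT Z}$, the part of $c$ from $u'$ to $v'$, and $[v',v]_{\HAT Z}$. These geodesics have lengths at most $D$, $6D$ and $D$, and all their points in $Z$ are at $\hd$-distance at least $D$ from $z$. By Lemma \ref{chain}(1) they contain a chain from $u$ to $v$ with at most $8D+3$ steps. Since $z$ lies on $\gamma$ between $u$ and $v$, Lemma \ref{chain}(2) gives
\[
D\le K_{\ref{chain}}(8D+3)+2.
\]
The right side is logarithmic in $D$, so $D\le D_0$ for some $D_0=D_0(\delta,k)$. Thus $\gamma$ lies within $D_0$ of $c$.

Conversely, a point $w\in c$ divides $c$ into two segments. Since $\gamma$ is connected, one of its points is within $D_0$ of both. So $w$ lies on a subsegment of $c$ of length at most $2D_0$ whose ends are within $D_0$ of $\gamma$. We may therefore take $C_{\ref{align}}=2D_0$.
\end{proof}

\begin{rem}
This also recovers the hyperbolicity of $\HAT Z$. Geodesic triangles of $\HAT Z$ with vertices in $Z$ are $(\delta+2C_{\ref{align}})$-slim. Hence Gromov's four-point inequality for $\hd$ holds on $Z$, and, with a larger constant, on its $1$-neighborhood $\HAT Z$.
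\end{rem}

\subsection{Comparing $\partial Z$ and $\partial\HAT Z$}
Let $\partial_bZ\subset\partial Z$ be the set of limits of those sequences in $Z$ that are bounded in $\HAT Z$.

\begin{lemma}\label{bdry}
A sequence $\{x_n\}$ in $Z$ converges to infinity in $\HAT Z$ if and only if it converges in $Z$ to a point of $\partial Z\setminus\partial_bZ$.
\end{lemma}

\begin{proof}
All geodesics written below are geodesics of $Z$. By Lemma \ref{align}, convergence to infinity in $\HAT Z$ is equivalent to
\begin{equation}\label{far}
\hd(o,[x_m,x_n])\to\infty\quad\text{as }m,n\to\infty.
\end{equation}
Since $\hd\le d$, this implies convergence to infinity in $Z$. So assume $x_n\to\xi\in\partial Z$. We must show that \eqref{far} fails exactly when $\xi\in\partial_bZ$.

If \eqref{far} fails, there are $m_i,n_i\to\infty$ and points $w_i\in[x_{m_i},x_{n_i}]$ forming a bounded set in $\HAT Z$. Since $d(o,[x_{m_i},w_i])\to\infty$, we have $w_i\to\xi$. Hence $\xi\in\partial_bZ$.

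Now suppose that \eqref{far} holds, and that $w_n\to\xi$ with $\{w_n\}$ bounded in $\HAT Z$. By Lemma \ref{align}, all the geodesics $[o,w_n]$ lie within some $\hd$-distance $T$ of $o$. Fix $m$ such that $\hd(o,[x_m,x_n])>T+4\delta+1$ for all $n\ge m$, and fix $u\in[o,x_m]$ with $\hd(o,u)=T+2\delta+1$. For $n\ge m$, the point $u$ is more than $2\delta$ from both $[o,w_n]$ and $[x_m,x_n]$. The slim quadrilateral with vertices $o,x_m,x_n,w_n$ then gives $d(u,[x_n,w_n])\le2\delta$. This is impossible, because $x_n$ and $w_n$ both tend to $\xi$.
\end{proof}

Every point of $\partial\HAT Z$ is the limit of a sequence in $Z$. Applying the lemma to interlaced sequences, we see that sending the limit in $\HAT Z$ to the limit in $Z$ is a well-defined bijection
\begin{equation}\label{ident}
\partial\HAT Z\longrightarrow\partial Z\setminus\partial_bZ.
\end{equation}

\subsection{The main theorem}\label{setup}
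From now on we keep the following hypotheses.
\begin{enumerate}
\item $Y\subset X$ are $\delta$-hyperbolic, and $d_Y$ is the induced length metric. In particular $d_X\le d_Y$ on $Y$.
\item The inclusion $\iota$ is a proper embedding: there is a function $\rho$ such that $d_X(y,y')\le r$ implies $d_Y(y,y')\le\rho(r)$ for $y,y'\in Y$.
\item The sets $B_i\subset X$ are $k$-quasiconvex in $X$.
\item The sets $A_j\subset Y$ are $k$-quasiconvex in $X$ and in $Y$, and each is contained in some $B_i$.
\end{enumerate}
Let $(\HAT X,\hd_X)$ and $(\HAT Y,\hd_Y)$ be the spaces obtained by coning off $\{B_i\}$ and $\{A_j\}$. Mapping the cone over each $A_j$ into the cone over a set $B_i$ containing it extends $\iota$ to a $1$-Lipschitz map $\hi:\HAT Y\to\HAT X$. We fix $o\in Y$ as the base point of all four spaces.

\begin{lemma}\label{short}
Given $L\ge0$, there is a constant $D_{\ref{short}}(L)$, depending otherwise only on $\delta,k,\rho$, with the following property. If $p,q\in Y$ and $\hd_Y(p,q)\le L$, then any geodesics $[p,q]_X$ and $[p,q]_Y$ are at Hausdorff distance at most $D_{\ref{short}}(L)$ in $X$.
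\end{lemma}

\begin{proof}
Lemma \ref{chain}(1) joins $p$ to $q$ by a chain in $Y$ with at most $L+1$ steps. This is also a chain in $X$ for the family $\{A_j\}$, which is $k$-quasiconvex in $X$. So by Lemma \ref{chain}(2), every point of $\gamma=[p,q]_X$ is within $K=K_{\ref{chain}}(L+1)$ of a point of $Y$.

Parametrize $\gamma$ by arc length. Choose points $\beta(t)\in Y$ with $d_X(\beta(t),\gamma(t))\le K$, keeping the ends $p$ and $q$. Then
\[
|s-t|-2K\le d_Y(\beta(s),\beta(t))\le\rho(2K+1)\,(|s-t|+1).
\]
The left inequality holds because $d_X\le d_Y$. The right one follows by dividing the interval between $s$ and $t$ into pieces of length at most $1$. By Theorem \ref{morse}, the Hausdorff distance from $\beta$ to $[p,q]_Y$ is uniformly bounded in $Y$, and hence in $X$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\hi:\HAT Y\to\HAT X$ satisfies Mitra's criterion.

\textup{(1)} The inclusion $\iota:Y\to X$ satisfies Mitra's criterion, and so admits a CT map.

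\textup{(2)} The map $\partial\iota$ is injective if and only if $\partial\hi$ is injective.
\end{theorem}

\begin{proof}
(1) Fix $M\ge0$ and write $C=C_{\ref{align}}$. We claim that there is $R>0$ such that, for all $a,b\in Y$ and all choices of geodesics,
\begin{equation}\label{outer}
\hd_Y(o,[a,b]_Y)\ge R\quad\Longrightarrow\quad d_X(o,[a,b]_X)>M+2\delta.
\end{equation}
Indeed, the left side gives $\hd_Y(o,[a,b]_{\HAT Y})\ge R-C$ by Lemma \ref{align} in $Y$. For $R$ large, the hypothesis on $\hi$ then gives $\hd_X(o,[a,b]_{\HAT X})>M+2\delta+C$. The right side follows from Lemma \ref{align} in $X$, since $\hd_X\le d_X$.

Let $\lambda=[y,y']_Y$, and suppose that some $[y,y']_X$ passes within $M$ of $o$. It suffices to bound $d_Y(o,\lambda)$ independently of $\lambda$. By \eqref{outer}, $\lambda$ meets the closed $\hd_Y$-ball of radius $R$ about $o$. Let $p$ and $q$ be its first and last points in this ball. Since quadrilaterals are $2\delta$-slim, one of
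\[
[y,p]_X,\qquad[p,q]_X,\qquad[q,y']_X
\]
passes within $M+2\delta$ of $o$. If $p\ne y$, the part of $\lambda$ from $y$ to $p$ stays at $\hd_Y$-distance at least $R$ from $o$, so \eqref{outer} rules out $[y,p]_X$. If $p=y$, that side is a single point of $[p,q]_X$. The same applies to $[q,y']_X$. Hence $d_X(o,[p,q]_X)\le M+2\delta$.

Now $\hd_Y(p,q)\le2R$. By Lemma \ref{short}, some point of $\lambda$ is within $d_X$-distance $M+2\delta+D_{\ref{short}}(2R)$ of $o$. Therefore
\[
d_Y(o,\lambda)\le\rho\big(M+2\delta+D_{\ref{short}}(2R)\big).
\]
This is Mitra's criterion for $\iota$. Both $\partial\iota$ and $\partial\hi$ exist by Lemma \ref{ctlemma}.

(2) Use \eqref{ident} to identify $\partial\HAT Y$ with $\partial Y\setminus\partial_bY$, and $\partial\HAT X$ with $\partial X\setminus\partial_bX$. The two CT maps are computed from the same sequences in $Y$. So $\partial\iota$ sends $\partial Y\setminus\partial_bY$ into $\partial X\setminus\partial_bX$, and this restriction is $\partial\hi$. Also $\partial\iota$ sends $\partial_bY$ into $\partial_bX$, because $\hi$ is Lipschitz. It is therefore enough to show that $\partial\iota$ is injective on $\partial_bY$.

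Let $y_n\to\xi$ and $y_n'\to\xi'$ be sequences in $Y$ that are bounded in $\HAT Y$, with $\partial\iota(\xi)=\partial\iota(\xi')$. Then $d_X(o,[y_n,y_n']_X)\to\infty$. Lemma \ref{short}, with $L=\sup_n\hd_Y(y_n,y_n')$, gives
\[
d_Y(o,[y_n,y_n']_Y)\ge d_X(o,[y_n,y_n']_X)-D_{\ref{short}}(L)\longrightarrow\infty.
\]
Hence $\xi=\xi'$.
\end{proof}

\begin{rem}
The bound in (1) depends on $o$ only through $R$. So if $\hi$ satisfies the uniform Mitra's criterion of \cite[Definition 2.35]{hs}, in which the constants are independent of the base point, then so does $\iota$.
\end{rem}

\section{The converse and examples}\label{s4}

\subsection{Passing from $\iota$ to $\hi$}
A family of subsets is \emph{locally finite} if each ball meets only finitely many of its members. The next lemma is a form of \cite[Proposition 3.14]{st}; see also \cite[Lemma 6.12]{am}.

\begin{lemma}\label{locfin}
Let $Z$ and $\CC$ be as in Section \ref{s3}. If $\CC$ is locally finite, then $\partial_bZ=\bigcup_{A\in\CC}\Lambda_Z(A)$.
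\end{lemma}

\begin{proof}
Each $A\in\CC$ is bounded in $\HAT Z$, so $\Lambda_Z(A)\subset\partial_bZ$. Conversely, let $\xi\in\partial_bZ$. Put $Q_0=\{o\}$, and let $Q_m$ be the set of points joined to $o$ by a chain with at most $m$ steps. By Lemma \ref{chain}(1), there is a least $m\ge1$ with $\xi\in\Lambda_Z(Q_m)$. Take $w_n\in Q_m$ tending to $\xi$, and $v_n\in Q_{m-1}$ one step from $w_n$.

Since $v_n$ does not tend to $\xi$, after passing to a subsequence all the geodesics $[v_n,w_n]$ meet one ball. As $d(o,w_n)\to\infty$, for large $n$ we have $d(v_n,w_n)>1$, so $v_n$ and $w_n$ lie in a common member of $\CC$. By quasiconvexity these members all meet one ball. Hence one of them contains infinitely many $w_n$.
\end{proof}

\begin{prop}\label{converse}
Under the hypotheses of Section \ref{setup}, suppose that $\partial\iota$ exists. Then $\hi$ admits a CT map if and only if $(\partial\iota)^{-1}(\partial_bX)\subset\partial_bY$. When $\{A_j\}$ and $\{B_i\}$ are locally finite, this condition reads
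\[
(\partial\iota)^{-1}\Big(\bigcup_i\Lambda_X(B_i)\Big)\subset\bigcup_j\Lambda_Y(A_j).
\]
\end{prop}

\begin{proof}
Every point of $\HAT Y$ is within $1$ of $Y$, and $\hi$ is Lipschitz. So by Lemma \ref{ctlemma}, $\hi$ admits a CT map exactly when every sequence in $Y$ that converges to infinity in $\HAT Y$ also does so in $\HAT X$. By Lemma \ref{bdry}, the sequences in question are those tending to a point $\eta\in\partial Y\setminus\partial_bY$. By the same lemma, such a sequence converges to infinity in $\HAT X$ if and only if $\partial\iota(\eta)\notin\partial_bX$. The last assertion follows from Lemma \ref{locfin}.
\end{proof}

\subsection{Examples}
In \cite[Proposition 3.20]{st}, only $\{B_i\}$ is assumed locally finite. Given $\partial\iota$, the existence of $\partial\hi$ is there stated to be equivalent to
\begin{equation}\label{printed}
\partial\iota(\partial Y)\cap\bigcup_i\Lambda_X(B_i)\subset\bigcup_j\Lambda_X(A_j).
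\end{equation}
If $\{A_j\}$ is also locally finite, Proposition \ref{converse} shows that \eqref{printed} is necessary. The first example shows that it is not sufficient even then. The second shows that necessity can fail otherwise.

\begin{example}\label{ex1}
Let $X$ be the hyperbolic plane in the upper half-plane model. Put
\[
A=\{(0,t):t\ge1\},\qquad H=\{(s,1):s\ge0\},\qquad Y=A\cup H,
\]
and cone off the single convex set $A$ in both spaces. With its length metric, $Y$ is a line. It is properly embedded: $A$ is a geodesic ray, $H$ is a horocyclic ray, and a bound on
\[
\cosh d_X\big((0,t),(s,1)\big)=1+\frac{s^2+(t-1)^2}{2t}
\]
bounds first $t$ and then $s$. Both ends of $Y$ converge to $\infty\in\partial X$. So $\partial\iota$ exists, and its image is $\{\infty\}=\Lambda_X(A)$. Thus \eqref{printed} holds. However, the end of $H$ is sent into $\Lambda_X(A)$ and does not belong to $\Lambda_Y(A)$. By Proposition \ref{converse}, $\hi$ has no CT map.
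\end{example}

\begin{example}\label{ex2}
As in \cite[Example 3.15]{st}, take $Y=[0,\infty)$ and $A_j=[0,j]$ for $j\in\mathbb N$. Let $X=Y$, and cone off the single set $B=X$ to form $\HAT X$. Both coned-off spaces are bounded, so $\hi$ satisfies Mitra's criterion and admits the empty CT map. Yet \eqref{printed} fails, since $\Lambda_X(B)=\partial\iota(\partial Y)$ is a point and every $\Lambda_X(A_j)$ is empty.
\end{example}

Example \ref{ex2} also satisfies the hypotheses of \cite[Theorem 3.17]{st}, although the point of $\partial Y$ comes neither from $\partial\HAT Y$ nor from any $\Lambda_Y(A_j)$. The division into cases in that proof thus needs a further assumption, such as local finiteness of $\{A_j\}$. Theorem \ref{main} shows that the theorem itself holds without it.

\end{document}
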